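\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\expm}{\exp^{\ast}}
\newcommand{\logm}{\log^{\ast}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The divisor problem for Beurling integers]{The optimal exponents in the divisor problem for Beurling generalized integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a discrete Beurling number system in which, for every $k\ge1$, the $k$-fold divisor problem has remainder $O(x^{\frac12-\frac1{2k}+\eps})$. This is the estimate conjectured for the rational integers, and it shows that a lower bound of Hilberdink is sharp. We also show that, among the systems with $N(x)=\rho x+O(x^{\eps})$, the exponent of this remainder takes exactly the values in $[\frac12-\frac1{2k},1-\frac1k]$. In Dirichlet's case $k=2$ the exponent $1/2$ can occur even when the Lindel\"of hypothesis holds.
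\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size of the remainder in the Dirichlet and Piltz divisor problems for Beurling generalized integers. A Beurling number system \cite{Beurling,DZ} is given by a sequence $\MP$ of real numbers $1<p_1\le p_2\le\dots$ tending to infinity, its primes. Its integers are the finite products of these primes, counted with multiplicity. We write $\pi$ and $N$ for the counting functions of the primes and the integers, and $\zeta(s)=\prod_{p}(1-p^{-s})^{-1}$. All number systems in this paper are discrete in this sense.

Suppose that the integers are well-behaved, meaning that $N(x)=\rho x+O(x^{\theta})$ for some $\rho>0$ and $\theta<1$. Let $N_k(x)$ count the $k$-tuples of generalized integers whose product is at most $x$. The \emph{divisor exponent} $\alpha_k$ is the infimum of the numbers $\alpha>0$ for which
\begin{equation}\label{eq:Dk}
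N_k(x)=xP_k(\log x)+O(x^{\alpha})
\end{equation}
holds with a polynomial $P_k$ of degree less than $k$. For the rational integers $\alpha_1=0$, and the classical conjecture \cite[Chapter XII]{Titchmarsh} is that
\begin{equation}\label{eq:conj}
\alpha_k=\frac12-\frac1{2k}.
\end{equation}
This is open for every $k\ge2$, and it is not known to follow from the Riemann hypothesis. For $k=2$, Huxley \cite{Huxley} obtained $\alpha_2\le131/416$; see \cite{LiYang,CGZZ} for later progress on this problem and on the closely related circle problem.

Hilberdink \cite{Hilberdink} found that the lower bound in \eqref{eq:conj} needs neither the additive structure of the integers nor a functional equation. It holds for every Beurling system whose integers are sufficiently regular. His theorem leaves the following question.

\begin{problem}\label{problem}
Let $k\ge2$. Is there a Beurling system with $\alpha_1=0$ for which \eqref{eq:conj} holds? Which values can $\alpha_k$ take when $\alpha_1=0$?
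\end{problem}

To our knowledge, no Beurling system was known to satisfy \eqref{eq:conj} for even one $k\ge 2$. We show that a single system can do so for all $k$.

\begin{theorem}\label{th:Piltz}
There exists a Beurling system with well-behaved integers such that $\alpha_k=\frac12-\frac1{2k}$ for every $k\ge1$. In particular, for every $\eps>0$,
\[
N(x)=\rho x+O(x^{\eps})\qquad\text{and}\qquad N_2(x)=xP_2(\log x)+O(x^{1/4+\eps}).
\]
\end{theorem}

Before answering the second question we record the known restrictions on $\alpha_k$. The first inequality below is Hilberdink's bound, in the form that we need, and the second is the outcome of Dirichlet's hyperbola method. We recall the arguments in Subsection \ref{subsec:bounds}.

\begin{theorem}\label{th:bounds}
For every Beurling system with well-behaved integers and every $k\ge2$,
\[
\frac12-\frac1{2k}\le\max\{\alpha_1,\alpha_k\}\le1-\frac{1-\alpha_1}{k}.
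\]
\end{theorem}

Our main result prescribes all the divisor exponents at once. Theorem \ref{th:Piltz} is the case $f(u)=(1-u)/2$.

\begin{theorem}\label{th:main}
Let $f:[0,1]\to[0,1]$ be convex and strictly decreasing, with $f(u)\ge(1-u)/2$. Then there exists a Beurling system with well-behaved integers such that $\alpha_k=f(1/k)$ for every $k\ge1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $k\ge2$ and $0\le\theta<\frac12-\frac1{2k}$. The values taken by $\alpha_k$ on the systems with $\alpha_1=\theta$ are exactly the points of the interval $\bigl[\frac12-\frac1{2k},\,1-\frac{1-\theta}{k}\bigr]$.
\end{corollary}

Indeed, Theorem \ref{th:bounds} excludes all other values. Given $\alpha$ in the interval, one applies Theorem \ref{th:main} to the maximum of $(1-u)/2$ and the affine function whose graph passes through $(1/k,\alpha)$ and $(1,\theta)$. The case $\theta=0$ settles Problem \ref{problem}.

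The Lindel\"of hypothesis classically yields $\alpha_k\le1/2$ for all $k$ \cite[Theorem 13.4]{Titchmarsh}. For Beurling systems nothing better can be deduced from it.

\begin{theorem}\label{th:Lindelof}
There exists a Beurling system with $\alpha_1=0$ and $\zeta(1/2+\I t)\ll(1+|t|)^{\eps}$ for every $\eps>0$, such that $\alpha_k=1/2$ for every $k\ge2$.
\end{theorem}

Our primes are random, as in the method of Diamond, Montgomery, and Vorhauer \cite{DMV} and its refinements \cite{Zhang,BV}. That method samples the primes from a fixed continuous distribution. As explained in \cite{BDR}, it controls the integers only up to $O(x^{1/2+\eps})$, which is too crude here. We instead let the density of the primes at $y$ depend on the primes already chosen below $y-1$. An explicit formula for this density cancels the slow fluctuations of $N$ and keeps only those of wavelength $y^{o(1)}$. A product of $k$ integers of total size $x$ has a factor of size at least $x^{1/k}$. In effect, then, only the products within $x^{1-1/k+o(1)}$ of $x$ contribute to the remainder in \eqref{eq:Dk}, and square root cancellation among them gives \eqref{eq:conj}.

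The construction is described in Section \ref{sec:construction}. In Section \ref{sec:cancellation} we prove the square root cancellation, uniformly over all ways of choosing the density from the past. We obtain a martingale by sorting integers according to their largest prime factor, as is done for random multiplicative functions \cite{Harper,LTW}. In Section \ref{sec:intensity} we show that our formula does give a positive density, and Sections \ref{sec:remainder} and \ref{sec:conclusion} complete the proofs. The exponents larger than \eqref{eq:conj} come from rapidly oscillating perturbations placed on a very sparse sequence of intervals. This technique is used by Broucke, Debruyne, and Vindas \cite{BDV2020,BDV2024}, who perturb the primes; we perturb the integers. Theorem \ref{th:Piltz} may also be compared with Ruzsa's probabilistic converse to the Erd\H{o}s--Fuchs theorem \cite{Ruzsa}, an additive analog in which no Euler product is required.

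Our results have no bearing on \eqref{eq:conj} for the rational integers. We also leave open the description of all possible sequences $(\alpha_k)_k$. Theorem \ref{th:Lindelof} shows that they need not be convex in $1/k$.

\section{Construction of the examples}\label{sec:construction}

Unless stated otherwise, measures are real, locally finite, and supported in $[1,\infty)$. We write $\mu(x)=\mu([1,x])$ and $\wh\mu(s)=\int y^{-s}\dif\mu(y)$, where $s=\sigma+\I t$. Multiplicative convolution is denoted by $\ast$, and $\expm$ and $\logm$ are defined by their power series. If $\mu$ has density $g$, then $\mu\ast\mu'$ has density
\begin{equation}\label{eq:density}
\int_{[1,y]}g(y/n)\frac{\dif\mu'(n)}{n}.
\end{equation}
The letter $n$ stands for a real variable, $\chi$ for an indicator function, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The small number $\eps>0$ may change from one estimate to the next, and implied constants may depend on $k$, $q$, and $\eps$. We fix a function $\phi\ge0$ in $C_c^{\infty}(0,1)$ with $\int\phi=1$ and $\phi(1-v)=\phi(v)$.

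\subsection{The oscillating blocks}
Let $\lambda<1$, $\gamma>0$, and $X\ge2$. A \emph{block of type $(\lambda,\gamma)$ at $X$} is a measure $B$ with $B(y)=b(\log(y/X))$, where $b\in C_c^\infty(0,1)$ and
\begin{equation}\label{eq:block}
|b^{(r)}|\le X^{\lambda+(r-1)\gamma}\qquad(0\le r\le3).
\end{equation}
Then $B^{\ast j}(y)=b_j(\log(y/X^j))$, where $b_j$ is the additive convolution of $b$ with $j-1$ copies of $b'$. Thus $b_j$ is supported in $(0,j)$, and
\begin{equation}\label{eq:bj}
|b_j|\le X^{j\lambda-\gamma},\qquad|b_j'|\le X^{j\lambda}.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $\lambda<1$ and $\gamma>0$. For all sufficiently large $X$ there exist
\begin{enumerate}
\item[(a)] a block of type $(\lambda,\gamma)$ at $X$ with $\max|b_j|\gg_j X^{j\lambda-\gamma}$ for all $j\ge1$;
\item[(b)] a block of type $(\lambda,1)$ at $X$ with $\max|b_2|\gg X^{2\lambda-1}$ and $b_j\ll_j X^{j/2}$ for all $j\ge1$.
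\end{enumerate}
\end{lemma}

\begin{proof}
Let $c>0$ be a small constant, and let a tilde denote the Fourier transform. For (a), put $\tau=X^\gamma$ and $b(v)=cX^\lambda\tau^{-1}\phi(v)\sin(\tau v)$. Then \eqref{eq:block} holds, and $|\tilde b(\tau)|\gg X^\lambda/\tau$ for large $\tau$. Hence
\[
j\max|b_j|\ge|\tilde b_j(\tau)|=\tau^{j-1}|\tilde b(\tau)|^j\gg_j X^{j\lambda-\gamma}.
\]

For (b), put $b(v)=cX^{\lambda-1}\phi(v)\sin(X(v-1/2)^2)$. Then \eqref{eq:block} holds with $\gamma=1$, and in particular $|b_1|\le1$. The second derivative test for oscillatory integrals, applied to $b'$, gives $t\tilde b(t)\ll X^{\lambda-1/2}$ uniformly in $t$. By Fourier inversion, Cauchy--Schwarz, and Plancherel's theorem, we get for $j\ge2$
\[
|b_j|\le\sup_t|t\tilde b(t)|^{j-2}\Bigl(\int b^2\int b'^2\Bigr)^{1/2}\ll_j X^{j/2}.
\]
Since $b'(1-v)=-b'(v)$, we have $|b_2'(1)|=\int b'^2\gg X^{2\lambda}$. Also $|b_2''|\le X^{2\lambda+1}$. Landau's inequality $\max|b_2'|^2\le4\max|b_2|\max|b_2''|$ now gives the lower bound.
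\end{proof}

Let $A\ge10$ be an integer. We shall use blocks $B_l$ at points $X_l$, $l\ge1$, subject to
\begin{equation}\label{eq:growth}
X_1\ge A,\qquad\log X_{l+1}\ge1+X_1+\dots+X_l.
\end{equation}

\subsection{The random primes}
Let $\Xi$ be a Poisson process of unit intensity on $[2,\infty)\times[0,1]$. Let $(\mathcal F_y)$ be the completed filtration generated by its restrictions to $[2,y]\times[0,1]$. An \emph{admissible intensity} is a predictable process $\nu:[2,\infty)\to[0,1]$. It determines the set of primes
\[
\MP=\{p:(p,z)\in\Xi\text{ for some }z<\nu(p)\}.
\]
We attach to it the measure $S=\mathrm{d}N\ast\expm(-\nu(y)\dif y)$, whose Mellin transform is the compensated Euler product
\begin{equation}\label{eq:S}
\wh S(s)=\prod_{p\in\MP}(1-p^{-s})^{-1}\exp\Bigl(-\int_2^\infty y^{-s}\nu(y)\dif y\Bigr).
\end{equation}
Its convolution inverse is denoted by $S^{-1}$.

A \emph{width function} is a non-increasing function $w$ on $[1,\infty)$ with $1/n\le w(n)\le1$. Given $w$, let $\kappa_n$ be the image of $\phi(v)\dif v$ under the map $v\mapsto n\e^{(1+v)w(n)}$. This is a probability measure with a smooth density, supported in $[n+1,n\e^{2w(n)}]$. We split $S$ as
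\[
S=\delta_1+R+E,\qquad R=\int_{(1,\infty)}\kappa_n\dif S(n),\qquad E=\int_{(1,\infty)}(\delta_n-\kappa_n)\dif S(n).
\]

We note some bounds for later use. Let $j,m\ge1$ with $j$ an integer, and let $\psi$ be the density of $\kappa_{n_1}\ast\dots\ast\kappa_{n_j}\ast\delta_m$. Put $n=n_1\cdots n_jm$ and $w^+=\max_r w(n_r)$. Then $0\le y-n\le2jw^+y$ on the support of $\psi$. Applying \eqref{eq:density} to the widest factor, we obtain on this support
\begin{equation}\label{eq:kernel}
\psi(y)\ll\frac1{w^+y}\ll_j\frac1{y-n},\qquad\psi'(y)\ll\frac1{(w^+y)^2}.
\end{equation}

\subsection{The choice of the intensity}
We want to choose $\nu$ so that $R$ disappears from the integers and the blocks take its place. Put $\ell(y)=(1-y^{-1})/\log y$, so that $\expm(\ell(y)\dif y)=\delta_1+\mathrm{d}y$; both sides have Mellin transform $s/(s-1)$. Set
\[
Z=\expm(\chi_{[A,\infty)}\ell\dif y),\qquad U=\delta_1+E+\sum_{l}B_l,\qquad G=\Bigl(R-\sum_lB_l\Bigr)\ast S^{-1}.
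\]
Then $U=S\ast(\delta_1-G)$. We take $\nu=0$ on $[2,A)$. The measure $G$ is then supported in $[A,\infty)$ and has a smooth density, and the same holds for the locally finite sum $\logm(\delta_1-G)$. Let $g$ be the density of $\logm(\delta_1-G)$. We define
\begin{equation}\label{eq:feedback}
\nu(y)=\min\bigl\{1,\max\{0,\ell(y)+g(y)\}\bigr\}\qquad(y\ge A).
\end{equation}
This definition is not circular. The restriction of $G$ to $[1,y]$ involves $S$ only on $[1,y-1]$, by the support of $\kappa_n$, and it involves $S^{-1}$ only on $[1,y/A]$. Hence \eqref{eq:feedback} determines $\nu$ successively on intervals of length one. The resulting process is adapted and continuous on $[A,\infty)$, so it is admissible.

Suppose that
\begin{equation}\label{eq:gsmall}
|g(y)|\le\frac1{2\log y}\qquad\text{for all }y\ge A.
\end{equation}
Then $\nu=\ell+g$ on $[A,\infty)$, and we obtain the identity
\begin{equation}\label{eq:ZU}
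\mathrm{d}N=S\ast\expm(\nu\dif y)=S\ast Z\ast(\delta_1-G)=Z\ast U.
\end{equation}
The next two sections are devoted to proving that this can be arranged.

\begin{proposition}\label{prop:existence}
Let $(\lambda_l,\gamma_l)_{l\ge1}$ be a sequence of types. There exist an integer $A\ge10$, numbers $X_l^{\ast}$, and a width function satisfying
\begin{equation}\label{eq:w}
w(n)\ll n^{\eps-1}\qquad\text{for every }\eps>0,
\end{equation}
with the following property. Suppose that each $B_l$ is a block of type $(\lambda_l,\gamma_l)$ at some $X_l\ge X_l^{\ast}$, and that \eqref{eq:growth} holds. Then, with probability at least $1/2$, we have \eqref{eq:gsmall} and $\liminf_{\sigma\to1^+}(\sigma-1)\zeta(\sigma)>0$.
\end{proposition}

The factor $Z$ in \eqref{eq:ZU} only supplies the main terms.

\begin{lemma}\label{lem:Z}
Assume \eqref{eq:ZU}, and let $0<\alpha<1$. Then \eqref{eq:Dk} holds if and only if $U^{\ast k}(x)\ll x^\alpha$.
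\end{lemma}

\begin{proof}
Let $\mathcal C_j$ be the class of measures with $\mu(x)=xP(\log x)+O(x^\alpha)$ for some polynomial $P$ of degree less than $j$, where $P=0$ if $j=0$. We have $Z=(\delta_1+\mathrm{d}y)\ast\expm(-\chi_{[1,A]}\ell\dif y)$. The total variations of the second factor and of its inverse have finite moments of all orders. Convolution with either of them therefore preserves each $\mathcal C_j$.

Convolution with $\delta_1+\mathrm{d}y$, and with its inverse $\delta_1-\mathrm{d}y/y$, transforms $\mu(x)$ into
\[
\mu(x)+x\int_1^x\frac{\mu(v)}{v^2}\dif v\qquad\text{and}\qquad\mu(x)-\int_1^x\frac{\mu(v)}v\dif v,
\]
respectively. The first operation maps $\mathcal C_j$ into $\mathcal C_{j+1}$, and the second maps $\mathcal C_{j+1}$ into $\mathcal C_j$. Hence $\mathrm{d}N_k=Z^{\ast k}\ast U^{\ast k}$ lies in $\mathcal C_k$ if and only if $U^{\ast k}$ lies in $\mathcal C_0$.
\end{proof}

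\section{Analysis of the compensated Euler product}\label{sec:cancellation}

In this section $\nu$ is an arbitrary admissible intensity, and no constant depends on it. We use Kunita's inequality for compensated Poisson integrals \cite[Theorem 4.4.23]{Applebaum}. Let $q\ge2$, and let $Y$ be a predictable process on a bounded interval with $\EE\int|Y|^q\dif u<\infty$. For the integrand $Y(u)\chi_{\{z<\nu(u)\}}$, the inequality gives
\begin{equation}\label{eq:Kunita}
\EE\Bigl|\int Y(u)\bigl(\mathrm{d}\pi(u)-\nu(u)\dif u\bigr)\Bigr|^q\ll\EE\Bigl(\int|Y|^2\dif u\Bigr)^{q/2}+\EE\int|Y|^q\dif u.
\end{equation}
The $L^2$ norm of a function is at most the larger of its $L^1$ and $L^q$ norms. For $Y\ge0$ it follows that
\begin{equation}\label{eq:Rosenthal}
\EE\Bigl(\int Y\dif\pi\Bigr)^q\ll\EE\Bigl(\int Y\dif u\Bigr)^q+\EE\int Y^q\dif u.
\end{equation}

\subsection{A majorant}
Let $\overline{\MP}\supset\MP$ be the set of primes corresponding to $\nu=1$, with counting function $\overline\pi$. Fix $k\ge1$. For $2\le v\le\infty$, let $D_v$ be the measure with Mellin transform $\prod_{p\in\overline\MP,\,p\le v}(1-p^{-s})^{-k}$. Put
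\[
T_k=D_\infty\ast\expm(k\chi_{[2,\infty)}\dif y),\qquad M_k(x)=\sup_{y\le x}T_k([y-1,y]).
\]
Then $T_k=T_1^{\ast k}$ and $|S^{\pm1}|\le T_1$.

\begin{lemma}\label{lem:majorant}
For $q\ge2$, $\eps>0$, and $x\ge1$, we have $\|\wh T_k(1+\eps)\|_q\ll1$ and $\|M_k(x)\|_q\ll x^\eps$.
\end{lemma}

\begin{proof}
The first assertion follows from Campbell's formula, which gives for $\sigma>1$
\[
\EE\,\wh D_\infty(\sigma)^q=\exp\int_2^\infty\bigl((1-u^{-\sigma})^{-kq}-1\bigr)\dif u<\infty.
\]

Let $\beta(v)=C\exp(C\int_2^vu^{-2}\dif u)$, where $C$ is large in terms of $k$ and $q$. We claim that
\begin{equation}\label{eq:claim1}
\EE\bigl((D_v-\delta_1)(J)\bigr)^q\le\beta(v)\,x\,|J|
\end{equation}
for all $v$, all $x>0$, and all intervals $J\subset(0,x]$ of length $|J|\le1$. The left side vanishes if $x<2$. We may therefore argue by induction, assuming that $x\ge2$ and that the claim is known for all values up to $x/2$.

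With $c_j=\binom{j+k-1}{j}$, sorting by the largest prime gives
\[
(D_v-\delta_1)(J)=\int_2^vY(u)\dif\overline\pi(u),\qquad Y(u)=\sum_{j\ge1}c_jD_{u-}(u^{-j}J).
\]
The set of $u\ge2$ with $nu^j\in J$ has measure at most $2^{1-j}|J|/n$. Hence
\[
\int_2^vY\dif u\ll|J|\int_{[1,x]}\frac{\dif D_\infty(n)}n\le|J|\,x^{1/q}\,\wh T_k(1+1/q).
\]
H\"older's inequality and the induction hypothesis give
\[
\EE\,Y(u)^q\ll\sum_{j\ge1}(j^2c_j)^q\bigl(\chi_J(u^j)+\beta(u)\,x\,|J|\,u^{-2j}\bigr).
\]
By \eqref{eq:Rosenthal}, the left side of \eqref{eq:claim1} is thus $\ll x|J|(1+\int_2^v\beta(u)u^{-2}\dif u)=x|J|\beta(v)/C$, with a constant independent of $C$. This proves the claim.

Since $\beta$ is bounded, summing \eqref{eq:claim1} over $O(x)$ unit intervals shows that the $L^q$ norm of $\sup_{y\le x}D_\infty([y-1,y])$ is $O(x^{2/q})$. As $L^q$ norms increase with $q$, this is in fact $O(x^\eps)$. Finally, $T_k-D_\infty\le(k\chi_{[2,\infty)}\dif y)\ast T_k$, and by \eqref{eq:density} the last measure has density at most $ky^\eps\wh T_k(1+\eps)$.
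\end{proof}

\subsection{Square root cancellation in short intervals}
For $x,W\ge1$, define
\[
\omega_{x,W}(n)=\min\Bigl\{1,\frac W{x-n}\Bigr\}\quad\text{if }n\le x,\qquad\omega_{x,W}(n)=0\quad\text{if }n>x.
\]

\begin{proposition}\label{prop:key}
Let $k\ge1$, $q\ge2$, and $e_1,\dots,e_k\in\{1,-1\}$. Let $\Phi:[1,\infty)^k\to\mathbb C$ be a non-random Borel function with $|\Phi(n_1,\dots,n_k)|\le\omega_{x,W}(n_1\cdots n_k)$. Then
\[
\Bigl\|\int\Phi(n_1,\dots,n_k)\dif S^{e_1}(n_1)\cdots\dif S^{e_k}(n_k)\Bigr\|_q\ll W^{1/2}x^\eps,
\]
where the implied constant depends only on $k$, $q$, and $\eps$.
\end{proposition}

\begin{proof}
Define $S_v$ by restricting the product and the integral in \eqref{eq:S} to $[2,v]$. Let $F_v(\Phi)$ be the integral of $\Phi$ against $S_v^{e_1}\otimes\dots\otimes S_v^{e_k}$. Fix $\eps>0$ and $x_0\ge2$, and put
\[
\beta(v)^q=C\exp\Bigl(C\int_2^vu^{-1-2\eps}\dif u\Bigr),
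\]
where $C$ is large in terms of $k$, $q$, and $\eps$. We shall prove that
\begin{equation}\label{eq:claim2}
\|F_v(\Phi)\|_q\le\beta(v)W^{1/2+\eps}x_0^\eps
\end{equation}
whenever $v\ge2$, $0<x\le x_0$, $W\ge1$, and $|\Phi|\le\chi_I(n_1\cdots n_k)$ with $I=[x-W,x]$.

This suffices. In the proposition we may assume $W\le x$, and then $\Phi$ is a sum of pieces bounded by $2^{1-r}\chi_{[x-2^rW,x]}(n_1\cdots n_k)$, where $r\ge0$ and $2^rW\le2x$. We apply \eqref{eq:claim2} to each piece with $v=x_0=2x$, and use that $\beta$ is bounded.

If $x<2$, then $F_v(\Phi)=\Phi(1,\dots,1)$ and \eqref{eq:claim2} is clear. We again use induction, assuming \eqref{eq:claim2} for all values up to $x/2$. Expand
\[
\prod_{i=1}^k(1-z_i)^{-e_i}=\sum_ac_az^a
\]
over multi-indices $a$, so that $|c_a|\le1$. Put $\Phi_{u,a}(n_1,\dots,n_k)=\Phi(u^{a_1}n_1,\dots,u^{a_k}n_k)$, and define the predictable processes
\[
Y_r(u)=\sum_{|a|\ge r}c_aF_{u-}(\Phi_{u,a})\qquad(r=1,2).
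\]
At a prime $u$, the function $v\mapsto F_v(\Phi)$ jumps by $Y_1(u)$. Between primes it is absolutely continuous, with derivative $-\nu(u)(Y_1(u)-Y_2(u))$ almost everywhere. To see this, expand the exponentials, single out the largest integration variable, and note that the coefficient of $z_i$ above is $e_i$. Consequently,
\begin{equation}\label{eq:Ito}
F_v(\Phi)=\Phi(1,\dots,1)+\int_2^vY_1(u)\bigl(\mathrm{d}\pi(u)-\nu(u)\dif u\bigr)+\int_2^vY_2(u)\nu(u)\dif u.
\end{equation}
Write $Y_r=Y_r'+Y_r''$, where $Y_r'$ collects the terms with $u^{|a|}\le W$.

The induction hypothesis applies to the terms of $Y_r'$, with $x$ and $W$ both divided by $u^{|a|}$. There are $O(j^{k-1})$ multi-indices with $|a|=j$, and $F_{u-}=F_u$ almost surely for each fixed $u$. Therefore
\[
\|Y_r'(u)\|_q\ll\beta(u)W^{1/2+\eps}x_0^\eps\,u^{-r(1/2+\eps)}.
\]
By \eqref{eq:Kunita} and Minkowski's inequality, the contribution of $Y_1'$ and $Y_2'$ to \eqref{eq:Ito} has $L^q$ norm at most a constant times $W^{1/2+\eps}x_0^\eps$ times
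\[
\Bigl(\int_2^v\frac{\beta(u)^2}{u^{1+2\eps}}\dif u\Bigr)^{1/2}+\Bigl(\int_2^v\frac{\beta(u)^q}{u^{1+2\eps}}\dif u\Bigr)^{1/q}+\int_2^v\frac{\beta(u)}{u^{1+2\eps}}\dif u\ll\Bigl(\int_2^v\frac{\beta(u)^q}{u^{1+2\eps}}\dif u\Bigr)^{1/q}.
\]

The remaining terms are estimated trivially. If $|a|=j$ and $u^j>W$, then the interval $u^{-j}I$ has length less than one, so
\[
|F_{u-}(\Phi_{u,a})|\le T_k(u^{-j}I)\le M_k(x_0).
\]
The term vanishes unless $2^j\le x_0$. The set of $u$ with $u^j>W$ and $nu^j\in I$ has measure at most $W^{1/j}/n$. Hence
\[
\int_{u\ge2,\ u^j>W}T_k(u^{-j}I)\dif u\le W^{1/j}\int_{[1,x_0]}\frac{\dif T_k(n)}n\ll W^{1/j}M_k(x_0)\log x_0.
\]
With $M=M_k(x_0)(\log x_0)^{k+1}$, we conclude that
\[
Y_1''\ll M,\qquad\int|Y_1''|\dif u\ll WM,\qquad\int|Y_2''|\dif u\ll W^{1/2}M.
\]
By \eqref{eq:Kunita} and Lemma \ref{lem:majorant}, the contribution of $Y_1''$ and $Y_2''$ to \eqref{eq:Ito} has $L^q$ norm $\ll W^{1/2}\|M\|_q\ll W^{1/2}x_0^\eps$. Altogether,
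\[
\|F_v(\Phi)\|_q\ll W^{1/2+\eps}x_0^\eps\Bigl(1+\int_2^v\frac{\beta(u)^q}{u^{1+2\eps}}\dif u\Bigr)^{1/q}=C^{-1/q}\beta(v)W^{1/2+\eps}x_0^\eps.
\]
The implied constant does not depend on $C$, so \eqref{eq:claim2} follows when $C$ is large.
\end{proof}

\section{The intensity of the primes}\label{sec:intensity}

We now prove Proposition \ref{prop:existence}. For $l\ge0$ put
\[
G_l=(R-B_1-\dots-B_l)\ast S^{-1},
\]
and let $g_l$ be the density of $\logm(\delta_1-G_l)$. Thus $g=g_l$ on $[1,X_{l+1})$. Since $\int y^{-\sigma}\dif|G_l|(y)\to0$ as $\sigma\to\infty$, the Mellin transform of this logarithmic series converges absolutely for large $\sigma$.

We use the following form of Mellin inversion. Let $\mu$ have a continuous density $h$, and let $\wh\mu$ converge absolutely for large $\sigma$ and extend analytically to $\sigma\ge\sigma_0$, where $\sigma_0\ge4/5$. Then
\begin{equation}\label{eq:inversion}
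|\wh\mu(s)|\le K|s|^{-11/10}\quad(\sigma\ge\sigma_0)\qquad\Longrightarrow\qquad h(y)\ll Ky^{\sigma_0-1}.
\end{equation}

\subsection{The contribution of the random fluctuations}
In this subsection $\nu$ is any admissible intensity that vanishes on $[2,A)$. The estimates are uniform in $\nu$, so all parameters can be chosen before \eqref{eq:feedback} is solved.

\begin{lemma}\label{lem:Mellin}
Almost surely, $\wh{S^{-1}}$ and $\wh R$ extend analytically to $\sigma>3/4$. For every $\eta>0$,
\[
\EE\sup_{\sigma>3/4}|s|^{-\eta}\bigl|\wh{S^{-1}}(s)\bigr|\ll_\eta1,\qquad\EE\sup_{\sigma>3/4}|s|^{1/8}|\wh R(s)|\ll A^{-1/13},
\]
uniformly in $A$, $\nu$, and the width function.
\end{lemma}

\begin{proof}
For $x=1,2,4,\dots$, let $r_x(s)$ be the integral of $\wh\kappa_n(s)$ against $\mathrm{d}(S-\delta_1)(n)$ over $[x,2x)$. It vanishes if $2x\le A$. Integration by parts gives, for $\sigma\ge3/4$,
\[
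\wh\kappa_n(s)\ll n^{-3/4}\min\Bigl\{1,\frac1{w(n)|s|}\Bigr\}\le n^{-3/4}\Bigl(\frac n{|s|}\Bigr)^{1/6}.
\]
The derivative in $s$ satisfies the same bound with an extra factor $\log2n$. Proposition \ref{prop:key}, with both parameters equal to $2x$, yields
\[
\|r_x(s)\|_q+\|r_x'(s)\|_q\ll x^{-1/13}|s|^{-1/6}\qquad(\sigma=3/4).
\]
We combine this with the elementary inequality
\begin{equation}\label{eq:Sobolev}
\sup_{[m,m+1]}|h|\le\int_m^{m+1}(|h|+|h'|),
\end{equation}
applied in the variable $t$. Summing $q$th powers over $m\in\mathbb Z$, with $q=25$, shows that $\sup_{\sigma=3/4}|s^{1/8}r_x(s)|$ has $L^q$ norm $O(x^{-1/13})$. The function $s^{1/8}r_x(s)$ is bounded and analytic in $\sigma\ge3/4$, so by the maximum principle the supremum may be taken over this half-plane. Summation over $x$ proves the assertions about $\wh R$.

The argument for $\wh{S^{-1}}$ is the same. The pieces $\int_{[x,2x)}n^{-s}\dif S^{-1}(n)$ and their derivatives have $L^q$ norm $O(x^{-1/5})$ on $\sigma=3/4$. We multiply them by $s^{-\eta}$ and take $q>\max\{2,1/\eta\}$.
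\end{proof}

\begin{lemma}\label{lem:g0}
There exist a width function satisfying \eqref{eq:w} and an integer $A\ge10$ such that, for each admissible $\nu$ vanishing on $[2,A)$, the inequalities
\begin{equation}\label{eq:g0}
|\wh G_0(s)|\le\frac14\quad(\sigma>3/4),\qquad|g_0(y)|\le\frac1{4\log y}\quad(y\ge A)
\end{equation}
hold with probability at least $3/4$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:Mellin} with $\eta=1/40$. With probability tending to one as $A\to\infty$, we have $|\wh G_0(s)|\le\frac18|s|^{-1/10}$ for $\sigma>3/4$. This gives the first inequality. By \eqref{eq:inversion}, it also shows that $\sum_{j\ge11}G_0^{\ast j}/j$ has density $O(y^{-1/5})$, with an absolute constant.

It remains to estimate the density $h$ of $\sum_{j\le10}G_0^{\ast j}/j$. The density of $G_0^{\ast j}$ at $y$ is the integral of $\psi(y)$ against $j$ copies of $S$, restricted to $(1,\infty)$, and $j$ copies of $S^{-1}$. Here $\psi$ is the density of $\kappa_{n_1}\ast\dots\ast\kappa_{n_j}\ast\delta_{n_{j+1}\cdots n_{2j}}$. Put $H=yw(y)\ge1$. If $y$ lies in the support of $\psi$, then all $n_r\le y$, so $w^+y\ge H$. Hence \eqref{eq:kernel} gives
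\[
|\psi(y)|+|\psi'(y)|\ll H^{-1}\omega_{y,H}(n_1\cdots n_{2j}).
\]
By Proposition \ref{prop:key}, for each integer $q\ge2$ there is a constant $K_q\ge q$, independent of $w$, $A$, and $\nu$, such that
\begin{equation}\label{eq:h}
\|h(y)\|_q+\|h'(y)\|_q\le K_q\,y^{1/q}(yw(y))^{-1/2}.
\end{equation}

We now choose
\[
\Lambda(y)=\min_{q\ge2}K_q\,y^{3/q},\qquad w(n)=\min\Bigl\{1,\ \sup_{y\ge n}\frac{\Lambda(y)^2(\log3y)^4}{y}\Bigr\}.
\]
The function $\Lambda$ is non-decreasing, and $1\le\Lambda(y)\ll y^\eps$. So $w$ is a width function that satisfies \eqref{eq:w}, and $yw(y)\ge\Lambda(y)^2(\log3y)^4$ for large $y$. For a large integer $m$, use \eqref{eq:Sobolev}, \eqref{eq:h}, and Markov's inequality with the exponent $q$ that attains the minimum in $\Lambda(m)$. This gives
\[
\mathbb P\Bigl(\sup_{[m,m+1]}|h|>(\log3m)^{-2}\Bigr)\le\frac2{m^2}.
\]
Summing over $m\ge A$, we find that $|g_0(y)|\le(\log y)^{-2}+O(y^{-1/5})$ for all $y\ge A$, with probability tending to one as $A\to\infty$. Any large $A$ will do.
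\end{proof}

\subsection{The contribution of the blocks}
We complete the proof of Proposition \ref{prop:existence}. Take $w$ and $A$ from Lemma \ref{lem:g0}. For integers $d\ge1$ put $\eta_d=1/(20d^3)$. By Lemmas \ref{lem:majorant} and \ref{lem:Mellin} and Markov's inequality, there are constants $C_d$, independent of $\nu$, such that with probability at least $3/4$ we have
\begin{equation}\label{eq:Cd}
\bigl|\wh{S^{-1}}(s)\bigr|\le C_d|s|^{\eta_d}\quad(\sigma>3/4),\qquad\wh T_2(1+\eta_d)\le C_d
\end{equation}
simultaneously for all $d$. We work on the event, of probability at least $1/2$, where both \eqref{eq:g0} and \eqref{eq:Cd} hold. The rest of the argument is deterministic.

Choose increasing positive integers $d_l$ with $\lambda_l\le1-1/d_l$ and $\lambda_l+2\gamma_l\le d_l$. Set $\sigma_l=1-1/(5d_l)$. We show by induction on $l\ge1$ that
\begin{equation}\label{eq:step}
|\wh G_l(s)|\le\frac12-2^{-l-2}\quad(\sigma\ge\sigma_l),\qquad|g_l(y)-g_{l-1}(y)|\le\frac{2^{-l-2}}{\log y}\quad(y\ge A),
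\end{equation}
provided that $X_l$ exceeds a number $X_l^{\ast}$ depending only on $l$ and $d_l$. Write $X=X_l$, $d=d_l$, and $\eta=\eta_d$.

We have $\wh B_l(s)=X^{-s}\int b'(v)\e^{-sv}\dif v$. Estimating this directly, and also after two integrations by parts, gives $|\wh B_l(s)|\le\min\{X^{-4/(5d)},X^d|s|^{-2}\}$ for $\sigma\ge\sigma_l$. Distinguishing the cases $|s|\le X^d$ and $|s|>X^d$, we deduce that
\[
|\wh G_l(s)-\wh G_{l-1}(s)|\le2C_d\min\bigl\{X^{-1/(2d)},X^d|s|^{-3/2}\bigr\}\qquad(\sigma\ge\sigma_l).
\]
This proves the first half of \eqref{eq:step} for large $X$. For the second half we consider two ranges.

\smallskip
\noindent\textbf{Case 1: $y\ge X^{10d^2}$.} Both $|\wh G_l|$ and $|\wh G_{l-1}|$ are at most $1/2$ for $\sigma\ge\sigma_l$. Hence $\log(1-\wh G_l)-\log(1-\wh G_{l-1})\ll C_dX^d|s|^{-3/2}$ there. By \eqref{eq:inversion},
\[
g_l(y)-g_{l-1}(y)\ll C_dX^dy^{-1/(5d)}\le C_dy^{-1/(10d)},
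\]
which is sufficient when $X$ is large.

\smallskip
\noindent\textbf{Case 2: $y<X^{10d^2}$.} Put $Q=S^{-1}\ast\expm(-g_{l-1}\dif y)$, so that
\[
\delta_1-G_l=(\delta_1-G_{l-1})\ast(\delta_1+B_l\ast Q).
\]
By \eqref{eq:g0} and the induction hypothesis, $|g_{l-1}|\le\chi_{[2,\infty)}$. Hence $|Q|\le T_2$. The function $g_l-g_{l-1}$ is the density of $B_l\ast Q'$, where
\[
Q'=Q\ast\sum_{j\ge0}\frac{(-B_l\ast Q)^{\ast j}}{j+1}.
\]
Both the density of $|B_l|$ and the integral $\int n^{-1-\eta}\dif|B_l|(n)$ are at most $X^{-1/d}$. If $C_dX^{-1/d}\le1/2$, then \eqref{eq:Cd} gives $\int n^{-1-\eta}\dif|Q'|(n)\le2C_d$. By \eqref{eq:density},
\[
|g_l(y)-g_{l-1}(y)|\le2C_dX^{-1/d}y^\eta\le2C_dX^{-1/(2d)}.
\]
Since $\log y\le10d^2\log X$, this too is sufficient when $X$ is large.

\smallskip
This proves \eqref{eq:step}. Summing over $l$ and using \eqref{eq:g0}, we obtain \eqref{eq:gsmall}, and hence \eqref{eq:ZU}. Finally, for $1<\sigma\le2$ we have
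\[
\bigl|\wh U(\sigma)\wh{S^{-1}}(\sigma)\bigr|=\lim_{l\to\infty}|1-\wh G_l(\sigma)|\ge\frac12.
\]
Thus $|\wh U(\sigma)|\gg1$ by \eqref{eq:Cd}, and $\zeta(\sigma)=\wh Z(\sigma)\wh U(\sigma)\gg1/(\sigma-1)$. Proposition \ref{prop:existence} is proved.

\section{The remainder in the divisor problem}\label{sec:remainder}

From now on $A$ and $w$ are as in Proposition \ref{prop:existence}, and we write $\vartheta_k=\frac12-\frac1{2k}$. In view of Lemma \ref{lem:Z}, we have to estimate $U^{\ast k}(x)$. We begin with its individual terms.

\begin{lemma}\label{lem:terms}
Let $i,j\ge0$ be integers with $i+j\le k$, and let $B$ be a block of type $(\lambda,\gamma)$ at $X$. Put $m=x/X^j$. Then $(B^{\ast j}\ast E^{\ast i})(x)=0$ if $m<1$, while for $m\ge1$
\begin{equation}\label{eq:term1}
\|(B^{\ast j}\ast E^{\ast i})(x)\|_q\ll X^{j(\lambda-\gamma/k)}m^{\vartheta_k+\eps}.
\end{equation}
If $j\ge1$, then also
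\begin{equation}\label{eq:term2}
\|(B^{\ast j}\ast E^{\ast i})(x)\|_q\ll m^{1/2+\eps}\max|b_j|.
\end{equation}
The implied constants do not depend on the block or on its type.
\end{lemma}

\begin{proof}
The first assertion is clear, and the case $i=0$ follows from \eqref{eq:bj}. For $i\ge1$ we have
\[
E^{\ast i}=\int_{(1,\infty)^i}\mu\dif S(n_1)\cdots\dif S(n_i),\qquad\mu=(\delta_{n_1}-\kappa_{n_1})\ast\dots\ast(\delta_{n_i}-\kappa_{n_i}).
\]
The measure $\mu$ has total variation at most $2^i$ and is supported in $[n,\e^{2i}n]$, where $n=n_1\cdots n_i$. We shall apply Proposition \ref{prop:key} to the function $\Phi=(B^{\ast j}\ast\mu)(x)$, extended by zero outside $(1,\infty)^i$. When bounding $\Phi$ we may suppose, by symmetry, that $n_1$ is the largest variable.

\smallskip
\noindent\textbf{Case 1: $j=0$.} The function $(\delta_{n_1}-\kappa_{n_1})(y)$ lies between $0$ and $1$, and it vanishes unless $n_1\le y\le n_1\e^{2w(n_1)}$. Therefore
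\[
|\Phi|\le\bigl(\delta_{n_1}\ast(\delta_{n_2}+\kappa_{n_2})\ast\dots\ast(\delta_{n_i}+\kappa_{n_i})\bigr)\bigl([\e^{-2w(n_1)}x,x]\bigr).
\]
This vanishes unless $\e^{-2i}x\le n\le x$. In that range $n_1\gg x^{1/i}$. By \eqref{eq:w}, the interval above is then contained in $[x-W,x]$, where $W=Cx^{1-1/i+\eps}$ and $C\ge1$ is a suitable constant.

If $x-n\le2W$ we use $|\Phi|\le2^i$. Otherwise the atom at $n$ lies outside $[x-W,x]$, and by \eqref{eq:kernel} the other terms of the expanded convolution have density $O(1/(x-n))$ on this interval. In both cases $\Phi\ll\omega_{x,W}(n)$. Proposition \ref{prop:key} gives $\|E^{\ast i}(x)\|_q\ll x^{\vartheta_i+\eps}$, and $\vartheta_i\le\vartheta_k$.

\smallskip
\noindent\textbf{Case 2: $j\ge1$.} Now $\Phi=\int b_j(\log(m/y))\dif\mu(y)$, which vanishes unless $\e^{-j-2i}m\le n\le m$. Proposition \ref{prop:key}, with both parameters equal to $m$, bounds the $L^q$ norm in question by $O(m^{1/2+\eps}\sup|\Phi|)$. The estimate $|\Phi|\le2^i\max|b_j|$ gives \eqref{eq:term2}.

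The mean value theorem, applied to the factor $\delta_{n_1}-\kappa_{n_1}$, also gives $\Phi\ll w(n_1)\max|b_j'|$. Here $n_1\gg m^{1/i}$. Hence, by \eqref{eq:bj} and \eqref{eq:w},
\[
\Phi\ll X^{j\lambda}m^\eps\min\{X^{-\gamma},m^{-1/i}\}\le X^{j\lambda}m^\eps\,(X^{-\gamma})^{j/k}(m^{-1/i})^{i/k}.
\]
The last inequality holds because both entries of the minimum are at most one and $i+j\le k$. This implies \eqref{eq:term1}.
\end{proof}

Now let $X_l\le x<X_{l+1}$. On $[1,x]$ we have $U=L+B_l+E$, where $L=\delta_1+B_1+\dots+B_{l-1}$. Thus
\begin{equation}\label{eq:expansion}
U^{\ast k}(x)=\sum_{i+j\le k}\frac{k!}{i!\,j!\,(k-i-j)!}V_{i,j}(x),\qquad V_{i,j}=L^{\ast(k-i-j)}\ast B_l^{\ast j}\ast E^{\ast i}.
\end{equation}
The term $V_{i,j}(x)$ vanishes if $X_l^j>x$. By \eqref{eq:growth}, the non-random measure $L$ has total variation at most $\log x$. Lemma \ref{lem:terms} and Minkowski's inequality therefore give
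\begin{align}
\|V_{i,j}(x)\|_q&\ll x^\eps X_l^{j(\lambda_l-\gamma_l/k)}(x/X_l^j)^{\vartheta_k},\label{eq:V1}\\
\|V_{i,j}(x)\|_q&\ll x^\eps(x/X_l^j)^{1/2}\max_y|B_l^{\ast j}(y)|\qquad(j\ge1).\label{eq:V2}
\end{align}

\section{Conclusion of the proofs}\label{sec:conclusion}

We pass from moments to pointwise bounds as follows. Let $(x_m)_m$ be a non-random sequence with $x_m\ge1$ and $\sum x_m^{-2}<\infty$. Suppose that random variables $Y_m$ satisfy $\|Y_m\|_q\ll x_m^{c+\eps}$ for all $q$ and $\eps$. By Markov's inequality and the Borel--Cantelli lemma, we then have almost surely $Y_m\ll x_m^{c+\eps}$ for every $\eps>0$. For instance, Lemma \ref{lem:majorant} gives $M_k(x)\ll x^\eps$ almost surely.

Let $\Omega$ be the event of Proposition \ref{prop:existence}. On $\Omega$ we have $U=Z^{-1}\ast\mathrm{d}N$, so $|U^{\ast k}|\le T_k$. Hence $U^{\ast k}(x)$ varies by $O(x^\eps)$ between consecutive rational integers. Together with Lemma \ref{lem:Z}, this shows that for $0\le c<1$
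\begin{equation}\label{eq:transfer}
\|U^{\ast k}(x)\|_q\ll x^{c+\eps}\text{ for all }q,\eps\quad\Longrightarrow\quad\alpha_k\le c\text{ almost surely on }\Omega.
\end{equation}
For $k=1$ the resulting density $\rho$ is positive, by the last assertion of Proposition \ref{prop:existence}. Only countably many null sets are discarded below, so almost every outcome in $\Omega$ will give a system with the required properties.

\subsection{The general bounds}\label{subsec:bounds}
We recall the proof of Theorem \ref{th:bounds}. Suppose that $N_j$ and $N_1$ satisfy \eqref{eq:Dk} with exponents $\alpha,\alpha'<1$. Apply the hyperbola method to their convolution, splitting at the point $y$ with $y^{1-\alpha}=(x/y)^{1-\alpha'}$. This gives \eqref{eq:Dk} for $N_{j+1}$ with remainder $O(x^{1+\eps}y^{\alpha-1})$. Hence $(1-\alpha_{j+1})^{-1}\le(1-\alpha_j)^{-1}+(1-\alpha_1)^{-1}$, and the upper bound follows by induction.

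For the lower bound, fix $\sigma$ with $\max\{\alpha_1,\alpha_k\}<\sigma<1$, and put $\Delta_j(x)=N_j(x)-xP_j(\log x)$ for $x>0$. For $j=1$ and $j=k$ we have $\int_0^\infty\Delta_j(x)x^{-s-1}\dif x=\zeta(s)^j/s$ on the line with real part $\sigma$. Plancherel's theorem gives $\int_{-T}^T|\zeta(s)|^{2k}\dif t\ll T^2$ for $T\ge1$. By H\"older's inequality, $\int_{-T}^T|\zeta(s)|^2\dif t\ll T^{1+1/k}$. For $0<h<1$, a second application of Plancherel's theorem yields
\[
\int_0^\infty|\Delta_1(\e^hx)-\Delta_1(x)|^2\frac{\dif x}{x^{2\sigma+1}}\ll\int_{-\infty}^\infty|\zeta(s)|^2\min\{h^2,|s|^{-2}\}\dif t\ll h^{1-1/k}.
\]
Since $N$ takes integer values, the difference on the left has modulus at least $1/4$ whenever $1/4\le\rho x(\e^h-1)\le3/4$. The left side is therefore $\gg h^{2\sigma}$. Letting $h\to0$ gives $\sigma\ge\vartheta_k$.

\subsection{Prescribing the exponents}
We prove Theorem \ref{th:main}. Let $\mathcal L$ be the set of rational pairs $(\lambda,\gamma)$ with $\lambda<1$, $\gamma>0$, and $\lambda-\gamma u\le f(u)$ on $[0,1]$. At each point of $(0,1]$, the function $f$ has a supporting line with non-positive slope and with intercept at most one. Decreasing its intercept and its slope slightly shows that
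\begin{equation}\label{eq:sup}
f(1/k)=\sup_{(\lambda,\gamma)\in\mathcal L}(\lambda-\gamma/k).
\end{equation}
Let $(\lambda_l,\gamma_l)_l$ run through each element of $\mathcal L$ infinitely often. Apply Proposition \ref{prop:existence}, using the blocks of Lemma \ref{lem:blocks}(a) at sufficiently large points $X_l$ that satisfy \eqref{eq:growth}.

Both $\lambda_l-\gamma_l/k$ and $\vartheta_k$ are at most $f(1/k)$, and $f(1/k)<1$. So \eqref{eq:expansion} and \eqref{eq:V1} give $\|U^{\ast k}(x)\|_q\ll x^{f(1/k)+\eps}$. By \eqref{eq:transfer}, the integers are well-behaved and $\alpha_k\le f(1/k)$ for all $k$. It remains to prove the reverse inequality.

Suppose first that $f(1/k)=\vartheta_k$. There is nothing to prove if $k=1$. If $k\ge2$, then $\alpha_1\le f(1)<\vartheta_k$, and Theorem \ref{th:bounds} gives $\alpha_k\ge\vartheta_k$.

Suppose next that $f(1/k)>\vartheta_k$. Take any $(\lambda,\gamma)\in\mathcal L$ with $c=\lambda-\gamma/k>\vartheta_k$, and let $l$ run through the indices of this type. By Lemma \ref{lem:blocks}(a), there are non-random points $x_l\in[X_l^k,(\e X_l)^k]$ with
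\[
|B_l^{\ast k}(x_l)|\gg x_l^c.
\]
For large $l$ we have $X_l\le x_l<X_{l+1}$, so $B_l^{\ast k}(x_l)$ is the term with $j=k$ in \eqref{eq:expansion}. By \eqref{eq:V1}, the terms with $j<k$ are almost surely $O(x_l^{c-(c-\vartheta_k)/k+\eps})$. Hence $|U^{\ast k}(x_l)|\gg x_l^c$ for large $l$, and Lemma \ref{lem:Z} gives $\alpha_k\ge c$. By \eqref{eq:sup}, $\alpha_k\ge f(1/k)$. This proves Theorem \ref{th:main}, and with it Theorem \ref{th:Piltz} and Corollary \ref{cor}.

\subsection{The example satisfying the Lindel\"of hypothesis}
We prove Theorem \ref{th:Lindelof}. Apply Proposition \ref{prop:existence} with $(\lambda_l,\gamma_l)=(1-1/l,1)$ and with the blocks of Lemma \ref{lem:blocks}(b). Since $\lambda_l-\gamma_l<0$, the estimates \eqref{eq:V1} and \eqref{eq:transfer} give $\alpha_1=0$.

Let $k\ge2$. In \eqref{eq:expansion} we use \eqref{eq:V1} for $j=0$, and \eqref{eq:V2} together with $B_l^{\ast j}(y)\ll X_l^{j/2}$ for $j\ge1$. This gives $\alpha_k\le1/2$. By partial summation, $\zeta(s)^k\ll|t|$ for fixed $\sigma>1/2$ and $|t|\ge1$. As $k$ is arbitrary, $\zeta(s)\ll|t|^\eps$ there. Since $\alpha_1=0$, we also have $\zeta(s)\ll|t|$ for $1/4\le\sigma\le2$ and $|t|\ge1$. The Phragm\'en--Lindel\"of principle now yields $\zeta(1/2+\I t)\ll(1+|t|)^\eps$.

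Finally, choose $x_l\in[X_l^2,\e^2X_l^2]$ with $|B_l^{\ast2}(x_l)|\gg x_l^{1/2-1/l}$, and consider \eqref{eq:expansion} at $x=x_l$. The terms with $j\ge3$ vanish, because $X_l>\e^2$. The measures $E$ and $L-\delta_1$ are supported in $[A,\infty)$ and $A>\e^2$, so the terms with $j=2$ add up to $\binom k2B_l^{\ast2}(x_l)$. Since $|B_l(y)|\le1$, the terms with $j=1$ are almost surely $O(x_l^{1/4+\eps})$ by \eqref{eq:V2}. Those with $j=0$ are almost surely $O(x_l^{\vartheta_k+\eps})$ by \eqref{eq:V1}. Hence $|U^{\ast k}(x_l)|\gg x_l^{1/2-1/l}$ for all large $l$, and Lemma \ref{lem:Z} shows that $\alpha_k=1/2$.

\end{document}
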